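\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\val}{val}

\title{A Ramsey set in which every finite subset\\ is two-thirds progression-free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s, Ne\v{s}et\v{r}il, and R\"odl asked whether a set of integers must be a finite union of sets without three-term progressions if each of its finite subsets $Y$ has a progression-free subset of size at least $\mu|Y|$. Reiher, R\"odl, and Sales gave counterexamples for every $\mu<2/3$, and there are none for $\mu>2/3$. We settle the remaining value. There is a set of integers that has a monochromatic three-term progression in every finite colouring, although every finite subset can be made progression-free by deleting at most one third of its elements.
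\end{abstract}

\section{Introduction}

In this paper a \emph{progression} consists of three distinct numbers, one of which is the average of the other two. A set $X\subseteq\mathbb N$ is \emph{Ramsey} if every finite colouring of $X$ has a monochromatic progression. It is \emph{$\mu$-free} if every finite $Y\subseteq X$ has a progression-free subset of size at least $\mu|Y|$. A set that is not Ramsey is $\mu$-free for some $\mu>0$, by taking a largest colour class. Motivated by Pisier's problem on Sidon sets, Erd\H{o}s, Ne\v{s}et\v{r}il, and R\"odl~\cite{ENR} asked about the converse.

Reiher, R\"odl, and Sales~\cite{RRS} showed that the converse fails: for every $\mu<2/3$ there is a $\mu$-free Ramsey set. They proved the same for $k$-term progressions and $\mu<(k-1)/k$. A single progression shows that no Ramsey set is $\mu$-free for $\mu>2/3$, so one value remains.

\begin{question}\label{q}
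Is there a Ramsey set that is $2/3$-free?
\end{question}

This value behaves differently from the smaller ones. The sets in~\cite{RRS} satisfy a weighted form of the condition, in which a progression-free subset captures a proportion $\mu$ of any given weighting. At $\mu=2/3$ the weighted condition forces a $2$-colouring with no monochromatic progression, by a theorem of Ne\v{s}et\v{r}il, R\"odl, and Sales~\cite[Thm.~5.2]{NRS}. So an example for Question~\ref{q} has to exploit the difference between cardinality and weight, with no room for an error term.

That difference is the gap between the fractional chromatic number of a hypergraph $H$ and its \emph{Hall ratio} $\max_Y |Y|/\alpha(H[Y])$. A set is $2/3$-free exactly when the hypergraph of its progressions has Hall ratio at most $3/2$. For graphs, Dvo\v{r}\'ak, Ossona de Mendez, and Wu~\cite{DOW} obtained unbounded fractional chromatic number with Hall ratio at most $18$, and Davies, Hatzel, and Yepremyan~\cite{DHY} reached $2+\varepsilon$. Recently, Bitonti, Illingworth, Noohi, and Tan~\cite{BINT} constructed $3$-uniform hypergraphs with Hall ratio exactly $3/2$ and unbounded chromatic number. Their examples cannot be formed by progressions: they have pairs of vertices lying in arbitrarily many edges, whereas two integers lie in at most three progressions.

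We answer Question~\ref{q} affirmatively.

\begin{theorem}\label{thm:main}
There is a $2/3$-free Ramsey set $X\subseteq\mathbb N$. Moreover, the girth of the hypergraph of progressions in $X$ can be made larger than any prescribed constant.
\end{theorem}

We work with random subsets of $\Z_p$ of size slightly below $\sqrt p$, so that few of their elements lie in a progression by accident. The progressions that we want are planted, by keeping only those elements that are midpoints of earlier elements of prescribed types. The prescription is a finite \emph{pattern}, built by a high-girth version of Zykov's construction~\cite{Zykov}.

Several ingredients come from earlier work. Random layers of widely separated sizes go back to Pyber, R\"odl, and Szemer\'edi~\cite{PRS}. Our way of splitting a sub-hypergraph at one critical layer follows~\cite{DOW,DHY}, and~\cite{DHY} also places the layers on a template of large girth. From~\cite{BINT} we take the use of edges with two vertices on one level and the third on an earlier level, and the use of $\tau$-critical families and Stehl\'ik's theorem. The colouring argument uses hypergraph containers~\cite{BMS,ST}, as do Nenadov and Steger~\cite{NS} for the random Ramsey theorem.

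Section~\ref{sec:hyp} collects tools. Section~\ref{sec:pat} gives the construction and deduces Theorem~\ref{thm:main} from three lemmas, which are proved in Sections~\ref{sec:random}, \ref{sec:chi}, and~\ref{sec:Hall}.

\section{Hypergraphs}\label{sec:hyp}

Cycles and girth in hypergraphs are meant in the sense of Berge, so two edges with two common vertices form a cycle of length two. For a set $\cF$ of edges, $V(\cF)$ is their union and $\tau(\cF)$ is the least size of a \emph{transversal}, that is, a set meeting every edge. We call $\cF$ \emph{$\tau$-critical} if deleting any edge lowers $\tau$.

\begin{theorem}[Stehl\'ik~\cite{Stehlik}]\label{thm:Stehlik}
If $\cF$ is connected and $\tau$-critical, then $2\tau(\cF)\le|\cF|+1$.
\end{theorem}

The next lemma is a variant of the deletion argument of Erd\H{o}s and Hajnal~\cite{EH}.

\begin{lemma}\label{lem:sampler}
Fix positive integers $d\ge2$, $k$, $g$, and $\Delta$, put $\beta=(2k)^{-d}/2$, and let $m$ be large. Let $\Sigma_1,\dots,\Sigma_d$ be disjoint sets, each partitioned into $m$ non-empty parts of size at most $k$. There is $Y\subseteq\prod_l\Sigma_l$ with $|Y|\ge\Delta m$ such that
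\begin{itemize}
\item the bipartite graph joining each tuple of $Y$ to the parts containing its entries has girth greater than $g$, and
\item $|Y\cap\prod_l Z_l|\ge\beta|Y|$ whenever $Z_l\subseteq\Sigma_l$ and $|Z_l|\ge m/2$ for all $l$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\Delta'm$ tuples independently and uniformly, where $\Delta'>\Delta$ is a large constant. Each lies in a given $\prod Z_l$ with probability at least $2\beta$. By Chernoff's bound and a union bound over at most $2^{dkm}$ products, with high probability every such product receives at least $\frac32\beta\Delta'm$ tuples. The expected number of cycles of length $2s$ in the bipartite graph is at most $(\Delta'm)^s(dm)^s(k/m)^{2s}=O(1)$. So deleting $o(m)$ tuples removes all repetitions and all short cycles.
\end{proof}

We use the container theorem in the following form.

\begin{theorem}[{Balogh, Morris, and Samotij~\cite[Thm.~2.2]{BMS}}]\label{thm:cont}
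For all $d\in\mathbb N$ and $A,\varepsilon>0$ there is $C$ with the following property. Suppose that $0<q<1$ and that a $d$-uniform hypergraph has $n$ vertices and $e>0$ edges, with every $\ell$-set in at most $Aq^{\ell-1}e/n$ edges for $1\le\ell\le d$. Then there is a family of sets $S$ of size at most $Cqn$, each with an associated set $Z(S)$ spanning fewer than $\varepsilon e$ edges, such that every independent set $I$ satisfies $S\subseteq I\subseteq S\cup Z(S)$ for some $S$ in the family.
\end{theorem}

Throughout, $p$ is a large prime. An \emph{$i$-star with centre $z$} is a tuple $(b_1,\dots,b_{2i})\in\Z_p^{2i}$ with $b_a+b_{i+a}=2z$ for $1\le a\le i$. We show that sparse sets contain many stars if they pass a small family of tests.

\begin{lemma}\label{lem:stars}
For all $i\ge1$ and $\rho>0$ there are $\delta>0$ and a function $\zeta\colon(0,\infty)\to(0,1]$ with the following property. Put $\sigma=p^{(i-1)/(2i-1)}$. To each $T\subseteq\Z_p$ with $|T|\ge\rho p$ one can assign a family $\cD_T$ of subsets of $\Z_p$, with $\log|\cD_T|=O(\sigma\log p)$, such that the following holds for each fixed $\theta>0$ and large $p$.

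Let $R\subseteq T$ with $|R|\ge\rho p$. For $1\le l\le 2i$, let $N_l\ge\sigma\log p$ and let $B_l\subseteq\Z_p$ satisfy $|B_l|\le2N_l$ and
\[
|B_l\cap D|\ge\theta N_l\quad\text{for all }D\in\cD_T\text{ with }|D\cap R|\ge\delta p.
\]
Then $\prod_l B_l$ contains at least $\zeta(\theta)\,p^{1-i}\prod_l N_l$ stars with centre in $T$.
\end{lemma}

\begin{proof}
The stars with centre in $T$ form a $2i$-partite hypergraph on $2i$ copies of $\Z_p$, with $|T|p^i$ edges. Put $q=p^{-i/(2i-1)}$, so that $qp=\sigma$. Prescribe $\ell$ coordinates, which meet $w$ of the pairs $\{a,i+a\}$. If they include a whole pair, there are at most $p^{i-w}$ completions, and $\ell-1\le2w-1$. Otherwise there are at most $p^{i+1-\ell}$ completions. In both cases the number is at most $p^iq^{\ell-1}$, so Theorem~\ref{thm:cont} applies.

By Varnavides' theorem~\cite{Var}, there is $c=c(\rho)>0$ such that $x+u=2z$ has at least $cp^2$ solutions in any set $R$ of size at least $\rho p$. By convexity, $R^{2i}$ then contains at least $c^ip^{i+1}$ stars with centre in $R$. Apply Theorem~\ref{thm:cont} with $\varepsilon=c^i/2$, obtaining sets $S$ of size at most $C\sigma$. Let $\cD_T$ consist of the complements of the $2i$ parts of all the sets $Z(S)$, and put $\delta=c^i/(4i)$. Each vertex lies in at most $p^i$ stars. Hence, for every $S$, some part of $Z(S)$, say the $l$th, has a complement $D$ with $|D\cap R|\ge\delta p$. Let $W(S)$ be $(B_l\cap D)\setminus S$, regarded as a subset of the $l$th part. It has at least $\theta N_l/2$ elements.

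Let $s=K\sigma$ for a large constant $K$, and sample each element of each $B_l$ independently with probability $s/N_l$. The expected size of the sample is at most $4is$. By Chernoff's bound, the probability that the sample contains some $S$ but fewer than $\theta s/4$ elements of $W(S)$ is at most
\[
e^{-\theta s/16}\sum_{j\le C\sigma}\frac{(4is)^j}{j!}\le e^{-\theta K\sigma/16}(4eiK/C)^{C\sigma}\le\frac12 .
\]
Suppose that this does not happen. Deleting one vertex from each star in the sample leaves an independent set, which contains some $S$ and avoids $W(S)$. So the sample has at least $\theta s/4$ stars. The expected number of stars in the sample is therefore at least $\theta s/8$. Dividing by $\prod_l(s/N_l)$ and using $\sigma^{2i-1}=p^{i-1}$ gives the result.
\end{proof}

\section{Patterns and their lifts}\label{sec:pat}

Our hypergraphs will have vertices arranged in \emph{levels} $1,\dots,h$, where $h$ is the \emph{top} level. Each edge is an ordered triple $(y,x,u)$, whose \emph{apex} $y$ and \emph{partner} $x$ lie on the same level and whose \emph{label} $u$ lies on a lower level. The \emph{skeleton} is the multigraph obtained by replacing each such triple with the two edges $yx$ and $yu$. A cycle of length $\ell$ in the hypergraph gives a cycle of length at most $2\ell$ in the skeleton, and a cycle in the skeleton gives one in the hypergraph.

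\subsection{Patterns}

Fix $g\ge22$. We define \emph{$g$-patterns} recursively, and call their vertices \emph{types}. A single type is a $g$-pattern of \emph{rank} $0$. Given $g$-patterns $P$ and $Q$ and positive integers $i$ and $m$, we form a $g$-pattern $P'$, of rank one more than the larger of their ranks, as follows.

Take $2i$ \emph{blocks}. Each of the first $i$ consists of $m$ disjoint copies of $P$, and each of the others consists of $m$ disjoint copies of $Q$. The \emph{ports} of a copy of $P$ are its top-level types, and the ports of a copy of $Q$ are all its types. Let $\Sigma_l$ be the set of ports in block $l$. Choose a non-empty $Y\subseteq\prod_l\Sigma_l$ whose \emph{attachment graph}, joining each tuple to the copies containing its entries, has girth greater than $g$. Make each $y=(v_1,\dots,v_{2i})\in Y$ a \emph{new type}, and for $1\le a\le i$ add the \emph{new edge} $(y,v_a,v_{i+a})$, said to have \emph{position} $a$.

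The levels of $P'$ are ordered as follows. First come the non-top levels of the copies of $P$, one copy after another. Next come all levels of the copies of $Q$, one copy after another, in the order of their blocks. Last comes a single level containing the new types and the top levels of all copies of $P$.

The \emph{ancestors} of a vertex are the vertices, itself included, that can be reached by repeatedly passing from the apex of an edge to its partner or label. In a pattern, the ancestors of a type span a tree in the skeleton, since the entries of a tuple lie in different copies.

Given an integer $t$, an edge is \emph{low} if its label has level less than $t$, and \emph{high} otherwise. An \emph{alternating walk} is a sequence $e_1,v_1,e_2,\dots,v_{\ell-1},e_\ell$ in which the edges are alternately low and high, $v_j\in e_j\cap e_{j+1}$, and $v_j\ne v_{j+1}$. We call the $v_j$ its \emph{junctions}. For a level $t$ of $P$, the hypergraph $P/t$ is obtained by keeping the edges whose apex is above level $t$, removing from them all labels below level $t$, and identifying all types of level $t$ to a single \emph{root}. Its skeleton is obtained from that of $P$ in the same way.

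\begin{lemma}\label{lem:pattern}
Let $P'$ be a $g$-pattern of rank $s$.
\begin{itemize}
\item[(i)] The skeletons of $P'$ and of every $P'/t$ have girth greater than $g$.
\item[(ii)] For every $t$, each alternating walk in $P'$ has at most $22s$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $s$, with the notation above. Every non-top level lies in a single copy. A cycle as in (i) that avoids the new types therefore lies in a single copy, where induction applies. A cycle through a new type gives a cycle of no greater length in the attachment graph. This proves (i). The same argument shows that the skeleton still has girth greater than $g$ after contracting one copy of $Q$ to a point.

For (ii), we may assume that $t$ is below the top level, as otherwise all edges are low. Suppose first that $t$ is below all levels of the copies of $Q$. Then neither the apex nor the label of a new edge lies in a low edge. So a new edge can only be first or last in an alternating walk, and induction applies to the rest.

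Now let $t$ be a level of a copy $Q^*$ in block $i+a$. All edges inside copies of $P$ are low. New edges of position less than $a$ are low, and those of position greater than $a$ are high. A junction lies in both a low and a high edge, so it lies in $Q^*$ or on the top level. In the latter case it is new or belongs to a block numbered at least $a$.

Consider a run of consecutive top-level junctions, and the edges between them. The high edges among these are new and are traversed between apex and partner. The low ones lie in a copy of $P$ or are new of position $a$.

Suppose that one of these high edges is traversed towards its apex. If the run continues, it takes a low edge of position $a$ into block $a$, and then a high edge of position $a$ to its apex. This apex has no low edge of position $a$, so the run ends. Suppose instead that a high edge is traversed away from its apex. If the next edge lies in a copy of $P$, then the next high edge is traversed towards its apex. Otherwise the run takes a low edge of position $a$ to a new type, then a high edge into a block after $a$, and then an edge inside a copy of $P$. Altogether there are at most four high edges between the junctions of a run. Including the two edges at its ends, a run thus involves at most $11$ edges.

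A run cannot lie between two junctions in $Q^*$, since contracting $Q^*$ would then create a cycle of length at most $22$ in the skeleton. So the walk consists of an alternating walk in $Q^*$ and at most $11$ further edges at each end.
\end{proof}

A \emph{lift} of a pattern $P$ is a hypergraph $H$ whose vertices are assigned types in $P$, and hence levels, such that every edge of $H$ maps to an edge of $P$ as an ordered triple, and
\begin{equation}\label{eq:lift}
\text{two edges of $H$ of the same type have no common vertex, except possibly their label.}
\end{equation}
Write $V_{\le t}$ for the set of vertices of level at most $t$. The lift is \emph{$\gamma$-sparse} if its skeleton has girth at least $1/\gamma$ and, for every $t$, every set $U$ of at most $|V_{\le t}|/\gamma$ vertices above level $t$ spans at most $(1+\gamma)|U|$ edges of the skeleton.

\begin{lemma}\label{lem:Hall}
Let $P$ be a $g$-pattern of rank at most $s$, where $g\ge100(22s+4)$, and let $\gamma>0$ be sufficiently small in terms of $P$. If $H$ is a $\gamma$-sparse lift of $P$, then $\tau(\cF)\le|V(\cF)|/3$ for every $\cF\subseteq E(H)$.
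\end{lemma}

\subsection{Lifts made of progressions}

A \emph{weighted pattern} has a weight $\omega_v\in(0,1]$ on each type $v$. Fix such a pattern and a small $\kappa>0$. For each large prime $p$, take \emph{level sizes}
\[
p^{1/2-3\kappa/2}\le n_1\le\dots\le n_h\le p^{1/2-\kappa}.
\]
Recursively choose positive integers $M_v$ such that, for $v$ on level $t$,
\begin{equation}\label{eq:N}
N_v:=M_v\prod_{(v,x,u)}\frac{N_xN_u}{p}=(1+o(1))\,\omega_vn_t ,
\end{equation}
where the product is over the edges with apex $v$. Take disjoint sets $\Omega_v$ of $M_v$ vertices of type $v$, and give all vertices independent uniformly random values $\val(\cdot)\in\Z_p$.

Recursively, a vertex $y\in\Omega_v$ is \emph{live} if, for every edge of the pattern with apex $v$, there are live vertices $x$ and $u$ of its partner and label types such that
\[
2\val(y)=\val(x)+\val(u).
\]
For each live $y$ and each such edge, take the first suitable pair in some fixed order. The resulting triples $(y,x,u)$ form a hypergraph $H_0$ on the live vertices. A live vertex is \emph{crowded} if it is the apex of an edge that shares its partner with another edge of the same type. Deleting the crowded vertices from $H_0$ leaves a lift $H_1$.

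An \emph{admissible $r$-colouring} assigns one of $r$ colours to all but at most $p^{1/2-2\kappa}$ vertices of $H_1$, in such a way that the coloured vertices have distinct values and no three of the same colour have values forming a progression in $\Z_p$.

\begin{lemma}\label{lem:sparse}
Fix a weighted pattern and $0<\gamma\le10^{-3}$, and let $\kappa$ be sufficiently small. The level sizes can be chosen so that the following holds with probability $1-o(1)$. By deleting at most $p^{1/2-2\kappa}$ vertices from $H_1$, one obtains a $\gamma$-sparse lift $H$ whose vertices have distinct values and whose edges are exactly the triples with values forming a progression in $\Z_p$.
\end{lemma}

\begin{lemma}\label{lem:chi}
For all $r\ge1$ and $g\ge22$ there is a weighted $g$-pattern of rank at most $r^2$ with the following property. For all sufficiently small $\kappa$, all choices of level sizes, and large $p$, with probability at least $1/2$ there is no admissible $r$-colouring.
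\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an even $r$. Take the pattern of Lemma~\ref{lem:chi} with $g=100(22r^2+4)$, and then choose $\gamma$, $\kappa$, and $p$ in this order. Some outcome satisfies the conclusions of both Lemma~\ref{lem:sparse} and Lemma~\ref{lem:chi}. Let $X_r\subseteq\{0,\dots,p-1\}$ be the set of values of the vertices of $H$.

Every progression in $X_r$ is an edge of $H$. So Lemma~\ref{lem:Hall} shows that $X_r$ is $2/3$-free, and its progressions form a hypergraph of girth at least $1/(2\gamma)$.

Given a colouring of $X_r$ with $r/2$ colours, split each colour class at $p/2$. The resulting $r$-colouring is not admissible, so it has a monochromatic progression modulo $p$. Its three terms lie on the same side of $p/2$, and so they form a progression in $\Z$.

Finally, let $X$ be a union of translates of $X_2,X_4,\dots$, placed so far apart that no progression meets two of them. Then $X$ is Ramsey and $2/3$-free. The statement about girth follows by taking each $\gamma$ small enough.
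\end{proof}

\section{The random lift}\label{sec:random}

Constants in exponents of the form $O(\kappa)$ may depend on the pattern and on $\gamma$, but not on $\kappa$. By~\eqref{eq:N}, the total number $M$ of vertices is at most $p^{1/2+O(\kappa)}$.

A \emph{relation} is an equation $2\val(y)=\val(x)+\val(u)$ on three distinct vertices. We regard a system of relations as a multi-hypergraph, and a single vertex as a connected system. A system of rank $b$ holds with probability $p^{-b}$. The relations of an acyclic system are linearly independent.

\begin{lemma}\label{lem:crude}
The expected number of connected systems of bounded size that hold is at most $p^{1/2+O(\kappa)}$. For those containing a cycle it is at most $p^{O(\kappa)}$.
\end{lemma}

\begin{proof}
Build the system one relation at a time, keeping it connected. A relation with two, one, or no new vertices multiplies the expectation by $O(M^2/p)$, $O(M/p)$, or $O(1)$, and so by at most $p^{O(\kappa)}$. For the first bound, start with one vertex. For the second, start with a shortest cycle. If its length is $\ell$, then it has at most $2\ell$ vertices. It also has rank $\ell$: two distinct relations are independent, and for $\ell\ge3$ each relation has a vertex of its own. So it contributes $O(M^{2\ell}p^{-\ell})$.
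\end{proof}

A \emph{$v$-tree} is a choice of one vertex of each ancestor type of $v$, together with the relations prescribed by the edges of the pattern among these types. Its \emph{value} is that of its vertex of type $v$. By~\eqref{eq:N}, the expected number of $v$-trees that hold is $N_v$. The ancestors in $H_0$ of a live vertex of type $v$ form one such tree. Let $w_v(z)$ count the $v$-trees that hold and have value $z$, and put $\widehat w_v(\xi)=\sum_z w_v(z)e^{2\pi\mathrm i\xi z/p}$.

\begin{lemma}\label{lem:Fourier}
With probability $1-o(1)$, every type $v$ satisfies $\widehat w_v(0)\le2N_v$ and $|\widehat w_v(\xi)|\le p^{-0.04}N_v$ for all $\xi\ne0$. In particular, there are at most $2N_v$ live vertices of type $v$.
\end{lemma}

\begin{proof}
Write $\widehat w_v(\xi)=\sum_A X_A$, with one term for each $v$-tree $A$. Adding a constant to all values preserves relations, so $\E X_A=0$ for $\xi\neq0$. Expand $\E|\sum_A(X_A-\E X_A)|^6$. A term vanishes if one of its six trees is disjoint from the others. Any other term has absolute value at most $2^6$ times the probability that all six trees hold, since rank is subadditive. The union of its trees has at most three components. By Lemma~\ref{lem:crude}, the sixth moment is therefore at most $p^{3/2+O(\kappa)}$. So a deviation of $p^{0.45}$ from the mean has probability at most $p^{-1.2+O(\kappa)}$, and we take a union bound over $v$ and $\xi$.
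\end{proof}

Let $v$ be the apex of at least one edge. A \emph{$v$-star} is a choice, for each edge with apex $v$, of live vertices of its partner and label types, such that all these pairs have the same average value. That value is its centre.

\begin{lemma}\label{lem:errors}
\leavevmode
\begin{itemize}
\item[(a)] The expected number of crowded vertices of type $v$ is at most $\sum_{(v,x,u)}N_v^2/N_x+p^{O(\kappa)}$.
\item[(b)] The expected number of relations that hold among live vertices but are not edges of $H_0$ is $O(p^{1/2-3\kappa})$.
\item[(c)] The expected number of $v$-stars that share their centre with another $v$-star is $o(pN_v/M_v)$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case we add the trees of ancestors of the live vertices involved. Any overlap of these trees beyond the one prescribed creates a cycle, and such systems contribute at most $p^{O(\kappa)}$ by Lemma~\ref{lem:crude}. It remains to count the acyclic systems.

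In (a) these are two $v$-trees that share exactly an $x$-tree, and they contribute at most $N_v^2/N_x$. In (b) they are three disjoint trees joined by one relation, and they contribute $O(n_h^3/p)$. In (c), the star comes with a second pair of the same average for one of its edges. Adjoining a vertex of $\Omega_v$ whose value is the centre multiplies the expectation by $M_v/p$. It produces a $v$-tree joined by one relation to two further trees, and these contribute $O(N_vn_h^2/p)=o(N_v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $b$ be the number of types. Put $\gamma_0=\gamma/b$, $\lambda=1+4/\gamma_0$, and
\[
n_t=p^{1/2-\kappa-\kappa\lambda^{-t}}.
\]
Let $V^\circ$ be the set of live vertices with no ancestor on a cycle of length less than $2b/\gamma_0$ in the skeleton of $H_0$. Delete from $H_1$ the vertices outside $V^\circ$, those sharing their value with another vertex, and those in a relation counted by Lemma~\ref{lem:errors}(b). By Lemmas~\ref{lem:crude} and~\ref{lem:errors}, the expected number deleted is $O(p^{1/2-3\kappa})$. By Markov's inequality, only the bound on the edges spanned by small sets remains to be proved.

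Fix $t$. Write $e(U)$ for the number of edges spanned by $U$ in the skeleton of $H_0$. Call a set $K\subseteq V^\circ$ of vertices above level $t$ \emph{closed} if it contains all ancestors of its members that are above level $t$. The closure $\overline U$ of $U$ has at most $b|U|$ vertices. Each added vertex brings a new edge, so
\begin{equation}\label{eq:closure}
e(U)-|U|\le e(\overline U)-|\overline U|.
\end{equation}
Since $|V_{\le t}|=O(n_t)$ by Lemma~\ref{lem:Fourier}, it suffices to show that $e(K)\le(1+\gamma_0)|K|$ for all closed $K$ with $|K|\le n_t\log p$.

A minimal counterexample contains a cycle, so it has at least $2b/\gamma_0$ vertices. Remove from it a vertex that is an ancestor of no other member. This loses at most $b$ edges and leaves a closed set $K$. By minimality and~\eqref{eq:closure},
\begin{equation}\label{eq:K}
e(K)\ge(1+\gamma_0/2)|K|,\qquad e(U)\le(1+\gamma)|U|\ \text{ for all }U\subseteq K,
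\end{equation}
and the skeleton on $K$ has girth at least $1/\gamma$. We show that such a set is unlikely to exist.

Condition on the values on levels at most $t$, assuming the conclusion of Lemma~\ref{lem:Fourier} for those levels. Fix a candidate set $K$ together with a skeleton on it that has the properties just listed. Let $f$ be the number of triples with apex in $K$. Call such a triple \emph{external} if its label has level at most $t$, and \emph{internal} otherwise. External labels are not specified by the candidate. Associate the linear form $2\val(y)-\val(x)$ with an external triple $(y,x,u)$, and the form $2\val(y)-\val(x)-\val(u)$ with an internal one. Let $\Lambda\subseteq\Z_p^f$ be the space of linear dependencies among these forms. For a set $J$ of external triples, let $\Lambda_J$ consist of the dependencies that vanish on all other external triples.

We claim that $\dim\Lambda_J\le7\gamma|J|$. Suppose that the union of the supports of $\Lambda_J$ consists of $f_1$ internal and $f_2\le|J|$ external triples. No vertex of $K$ lies in exactly one of them, so they cover at most $\frac32f_1+f_2$ vertices of $K$. By~\eqref{eq:K},
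\[
2f_1+f_2\le(1+\gamma)\bigl(\tfrac32f_1+f_2\bigr),
\]
whence $f_1\le3\gamma f_2$. The $f_2$ external triples give a graph on at most $2f_2$ vertices of $K$. By~\eqref{eq:K} and the girth condition, deleting at most $4\gamma f_2$ edges makes this graph a forest. The forms of a forest are independent, so the claim follows.

The probability that the candidate occurs is at most the expectation of the product of two kinds of factor: $w_u(2\val(y)-\val(x))$ for each external triple with label type $u$, and the indicator of its relation for each internal triple. By Fourier inversion this expectation equals
\[
p^{-f}\sum_{\xi\in\Lambda}\ \prod_{e\text{ external}}\widehat w_{u(e)}(\xi_e),
\]
where $u(e)$ is the label type of $e$. Group the terms by the set $J$ of external triples with $\xi_e\ne0$. As $7\gamma<0.04$, the claim and Lemma~\ref{lem:Fourier} bound the expression by $p^{-f}\prod_{e\text{ external}}3N_{u(e)}$.

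Now sum over candidates with $k$ vertices, $k_v$ of them of type $v$. There are at most $k^{e(K)}\prod_vM_v^{k_v}/k_v!$ of them. Let $N^+$ and $N^-$ be the largest and smallest $N_v$ above level $t$. By~\eqref{eq:N},
\[
p^{-f}\prod_vM_v^{k_v}\prod_{e\text{ external}}N_{u(e)}\le (N^+)^k(N^-)^{-e(K)}.
\]
Since $k\le n_t\log p\le N^-$, the total probability for a given $k$ is, for some constant $C$, at most
\[
\Bigl(\frac{CN^+}{k}\Bigr)^k\Bigl(\frac{k}{N^-}\Bigr)^{(1+\gamma_0/2)k}
=\Bigl(C\,\frac{N^+}{N^-}\Bigl(\frac k{N^-}\Bigr)^{\gamma_0/2}\Bigr)^k .
\]
With $\varepsilon=\kappa\lambda^{-t-1}$, we have $N^+/N^-=O(p^\varepsilon)$ and $(k/N^-)^{\gamma_0/2}\le p^{-2\varepsilon+o(1)}$. So the sum over $k$ is $o(1)$.
\end{proof}

\section{The chromatic number}\label{sec:chi}

Fix $r$ and $g$. A family $\cT=\cT(p)$ of subsets of $\Z_p$ is \emph{small} if $\log|\cT|=O(p^{1/2-2\kappa})$. Given a colouring, a colour is \emph{$\theta$-heavy on $T$ at $v$} if at least $\theta N_v$ vertices of type $v$ have that colour and have values in $T$. Lemma~\ref{lem:chi} is the case $j=r$, $i=r+1$, $\eta=1/2$, $\cT=\{\Z_p\}$ of the following statement.

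\begin{proposition}\label{prop:chi}
Let $0\le j\le r$, $1\le i\le j+1$, and $0<\eta<1$. There are $\theta>0$ and a weighted $g$-pattern of rank at most $\binom j2+i-1$ with the following property. Let $\kappa$ be sufficiently small, take any level sizes and any small family $\cT$, and let $p$ be large. Then, with probability at least $1-\eta$, for every admissible $r$-colouring and every $T\in\cT$ with $|T|\ge\eta p$,
\begin{itemize}
\item at least $j+1$ colours are $\theta$-heavy on $T$, each at some type, or
\item at least $i$ colours are $\theta$-heavy on $T$, each at some top-level type.
\end{itemize}
\end{proposition}

\begin{proof}
For $i=1$ take a single type $v$ of weight one. By Chernoff's bound, with high probability every relevant $T$ contains the values of at least $\eta N_v/2$ vertices, so $\theta=\eta/(3r)$ works. It remains to deduce the case $(j,i+1)$ from the cases $(j,i)$ and $(j-1,j)$, for $1\le i\le j$.

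\emph{The pattern.} Let $P$ and $Q$ be given by these two cases with $\eta'=\eta/(16i)$ in place of $\eta$, and with a common value of $\theta$. Suppose that each has at most $k$ types, and that all their weights are at least $\omega_0$. Put $\beta=(2k)^{-2i}/2$ and $\rho=\beta\eta/4$. Take $\delta$ and $\zeta=\zeta(\delta\theta)$ from Lemma~\ref{lem:stars}, and set
\[
\omega=\frac{\eta\rho\zeta\omega_0}{100i},\qquad\theta'=\min\Bigl\{\theta,\frac{\rho\zeta}{16r}\Bigr\}.
\]
Let $\Delta$ be large in terms of all these constants. Form $P'$ from $P$ and $Q$ using a set $Y$ from Lemma~\ref{lem:sampler}, whose parts are the sets of ports of the copies. Give the new types weight $\omega$. We show that $P'$ and $\theta'$ are as required. Let $n$ be the size of the top level, and put $\nu=\rho\zeta\omega n|Y|/3$.

\emph{The random events.} We may assume that all $T\in\cT$ have size at least $\eta p$. Let $\cT'$ consist of all sets obtained by intersecting some $T\in\cT$ with at most $k$ sets, each a union of at most $1/\delta$ members of $\cD_T$. For small $\kappa$ this family is small, and it contains $\cT$. Call a copy of $P$ or $Q$ \emph{good} if its conclusion holds for $\cT'$. Whether a vertex is live or crowded is determined within its copy, so admissible colourings restrict to admissible colourings of copies. By Markov's inequality, with probability at least $1-8i\eta'=1-\eta/2$,
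\begin{itemize}
\item[(E1)] at least $3m/4$ copies in each block are good.
\end{itemize}
By Lemma~\ref{lem:errors}(a), the expected number of crowded vertices of new types is at most $(1+o(1))|Y|i\omega^2n/\omega_0\le\eta\nu/16$. So, with probability at least $1-\eta/4$,
\begin{itemize}
\item[(E2)] at most $\nu/4$ vertices of new types are crowded.
\end{itemize}
With probability $1-o(1)$,
\begin{itemize}
\item[(E3)] each type $v$ has at most $2N_v$ live vertices and, for each $y\in Y$, only $o(pN_y/M_y)$ of the $y$-stars share their centre with another.
\end{itemize}

Consider a set $T\in\cT$, a partial colouring of the live vertices in the copies, and colours $c_1,\dots,c_i$. For $y\in Y$, let $C_y\subseteq T$ consist of the centres in $T$ of those $y$-stars in which both vertices in position $a$ have colour $c_a$, for every $a$. We claim that, except with probability $o(1)$,
\begin{itemize}
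\item[(E4)] for every such choice with $\sum_y|C_y|M_y/p\ge\nu$, at least $\nu/2$ vertices have a new type $y$ and a value in $C_y$.
\end{itemize}
Indeed, condition on the values in the copies, assuming that each of their types $v$ has at most $2N_v$ live vertices. There are then at most $|\cT|r^i(r+1)^{5ikmn}$ choices, and each fails with probability at most $e^{-\nu/8}$. As $|Y|\ge\Delta m$, the union bound succeeds. So (E1)--(E4) hold together with probability at least $1-\eta$, and we assume that they do.

\emph{Finding another colour.} Suppose that an admissible colouring and a set $T\in\cT$ violate the conclusion. Let $S$ be the set of colours that are $\theta'$-heavy on $T$ at some type, and let $S'\subseteq S$ be those that are $\theta'$-heavy on $T$ at a top-level type. Then $|S|\le j$ and $|S'|\le i$.

Let $T'\in\cT'$ be a subset of $T$ of size at least $\eta'p$, such as $T$ itself. Every good copy of $Q$ has $j$ colours that are $\theta$-heavy on $T'$, and these must be all of $S$. Every good copy of $P$ satisfies the second alternative on $T'$, and its $i$ colours must be all of $S'$. So we may write $S'=\{c_1,\dots,c_i\}$, and
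\begin{equation}\label{eq:heavy}
\text{each $c_a$ is $\theta$-heavy on each such $T'$ at some port of each good copy.}
\end{equation}

Associate the colour $c_a$ with the ports in blocks $a$ and $i+a$. For a port $v$, let $B_v$ be the set of values of the vertices of type $v$ that have the associated colour. Construct $E_v\subseteq\Z_p$ greedily, starting from the empty set: as long as some $D\in\cD_T$ satisfies $|D\setminus E_v|\ge\delta p$ and $|B_v\cap D|<\delta\theta N_v$, add $D$ to $E_v$. There are at most $1/\delta$ steps, so $|B_v\cap E_v|<\theta N_v$.

Say that a copy \emph{serves} $z\in T$ if $z\notin E_v$ for one of its ports $v$. The points of $T$ not served by a given copy form a member of $\cT'$ on which the associated colour is not $\theta$-heavy at any port. By~\eqref{eq:heavy}, a good copy therefore serves all but at most $\eta'p$ points of $T$. In each block, at most $4\eta'p$ points are left unserved by more than $m/4$ good copies. By (E1), at least $\eta p/2$ points of $T$ are thus served by at least $m/2$ copies in every block.

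For $y=(v_1,\dots,v_{2i})\in Y$ put $R_y=T\setminus\bigcup_lE_{v_l}$. By Lemma~\ref{lem:sampler}, each of the points just found lies in $R_y$ for at least $\beta|Y|$ tuples $y$. So the average of $|R_y|$ is at least $2\rho p$, and at least $\rho|Y|$ tuples have $|R_y|\ge\rho p$. For such a tuple, the stopping rule for the sets $E_{v_l}$ gives the hypothesis of Lemma~\ref{lem:stars} with $R=R_y$ and $B_l=B_{v_l}$. We obtain at least
\[
\zeta p^{1-i}\prod_lN_{v_l}=\zeta pN_y/M_y
\]
correctly coloured $y$-stars with centre in $T$. By (E3), $|C_y|\ge(\zeta-o(1))pN_y/M_y$, and so $\sum_y|C_y|M_y/p\ge\nu$.

The $\nu/2$ vertices supplied by (E4) are live. By (E2) and admissibility, at least $\nu/5$ of them are coloured. None has a colour in $S'$, since each is the midpoint of a pair of every colour in $S'$. Hence some colour outside $S'$ occurs on at least $\nu/(5r|Y|)\ge\theta'N_y$ of these vertices of a single new type $y$. This contradicts the definition of $S'$.
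\end{proof}

\section{The Hall ratio}\label{sec:Hall}

It remains to prove Lemma~\ref{lem:Hall}. Put $L=22s+4$ and assume that $\gamma\le10^{-3}$. Suppose that $\cF\subseteq E(H)$ is a smallest set of edges with $\tau(\cF)>n/3$, where $n=|V(\cF)|$. Then
\begin{equation}\label{eq:irr}
\text{every edge of $\cF$ has at most one vertex of degree one in $\cF$.}
\end{equation}
Otherwise we could put the third vertex of the edge into a transversal and delete the edges containing it, which would remove at least three vertices and give a smaller counterexample.

Let $t$ be the lowest level with $n\le|V_{\le t}|/\gamma$. Fewer than $\gamma n$ vertices lie below level $t$, and they meet all low edges. Call the vertices of $V(\cF)$ above level $t$ \emph{upper}. Since $H$ is $\gamma$-sparse,
\begin{equation}\label{eq:upper}
\text{every set $U$ of upper vertices spans at most $(1+\gamma)|U|$ edges of the skeleton.}
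\end{equation}

The \emph{depth} of a type is its distance from the root in $P/t$. By Lemma~\ref{lem:pattern}(i), $P/t$ is tree-like up to depth $3L$, in the following sense. An edge containing a type of depth at most $3L$ has a unique \emph{inner} vertex of least depth, and its other vertices, called \emph{outer}, are one deeper. Each type of depth between $1$ and $3L$ is outer in exactly one edge, its \emph{parent edge}. We apply these terms to $H$ through types. A \emph{root edge} is one whose label is on level $t$. By Lemma~\ref{lem:pattern}(ii), alternating walks in $H$ have fewer than $L$ edges.

We first show that the high edges of $\cF$ contain an almost perfect matching, and then that this is incompatible with~\eqref{eq:irr}.

\begin{proposition}\label{prop:matching}
There is a matching $\cM$ of high edges of $\cF$ that covers all but at most $60\gamma n$ vertices of $V(\cF)$.
\end{proposition}

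\begin{proof}
The high edges of $\cF$ have transversal number greater than $n/3-\gamma n$. Take a $\tau$-critical subfamily with the same transversal number. Let $\cM$ consist of those of its components that are single edges. Let $\mathcal C$ be any other component, and put $n'=|V(\mathcal C)|$. It suffices to show that $3\tau(\mathcal C)\le0.95n'$, for then
\[
n-3\gamma n<3|\cM|+0.95(n-3|\cM|),
\]
which gives $n-3|\cM|<60\gamma n$.

No edge of $\mathcal C$ has two vertices of degree one in $\mathcal C$. Otherwise its third vertex would lie in another edge $f$, and some smallest transversal of $\mathcal C\setminus\{f\}$ would contain that vertex, contrary to criticality. In particular $\mathcal C$ contains a cycle, so $n'\ge1/\gamma$.

Suppose that $\mathcal C$ has $w$ root edges. Each root edge $e$ has an upper vertex that lies in another edge $e'\in\mathcal C$. By~\eqref{eq:lift}, a vertex of depth one lies in only one root edge. So $e'$ has one vertex of depth one and two of depth two, and it determines $e$. Let $a$ be the number of distinct labels of the $2w$ edges $e,e'$, and let $b=|\mathcal C|-2w$.

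Each union $e\cup e'$ has three vertices other than the labels of $e$ and $e'$. Each of them either has depth one or is a non-label vertex of depth two. By~\eqref{eq:lift} it lies in no other such union. The edges of $\mathcal C$ also give $2|\mathcal C|-w=3w+2b$ skeleton edges between upper vertices. With~\eqref{eq:upper}, we obtain
\[
3w+a\le n',\qquad 3w+2b\le(1+\gamma)n'.
\]
The $a$ labels meet all but at most $b$ edges of $\mathcal C$, and Theorem~\ref{thm:Stehlik} applies to $\mathcal C$. Thus
\[
\tau(\mathcal C)\le a+b,\qquad 2\tau(\mathcal C)\le2w+b+1.
\]
Adding nine times the last inequality to the one before it gives
\[
19\tau(\mathcal C)\le(3w+a)+5(3w+2b)+9\le(6+14\gamma)n',
\]
and so $3\tau(\mathcal C)\le0.95n'$.
\end{proof}

Fix $\cM$. For a matched vertex $x$, write $\cM(x)$ for the edge of $\cM$ containing it. A \emph{connector} is an edge of $\cF\setminus\cM$ that contains an upper vertex. The apex and partner of a connector are upper.

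An upper vertex $x$ is \emph{grounded} if there is an alternating walk $e_1,x_1,\dots,x_{\ell-1},e_\ell$ in $\cF$ such that $e_1=\cM(x)$, all its high edges belong to $\cM$, $e_\ell$ is a root edge, and $x_1\ne x$ if $\ell>1$. We also require its junctions to be upper. Consecutive edges of such a walk have different types. Read backwards from the root, it therefore moves outwards at every step. So $x$ has depth less than $L$, the type of $e_1$ is the parent edge of $x$, and the type of $e_{j+1}$ is the parent edge of $x_j$.

Call a vertex \emph{anchored} if it is grounded or lies on level $t$.

\begin{proposition}\label{prop:anchor}
If an outer vertex of a connector is anchored, then it is the label of that connector. No connector has two anchored vertices.
\end{proposition}

\begin{proof}
Let $x$ be an anchored outer vertex of a connector $f$. Then $x$ is grounded, and both $f$ and $\cM(x)$ have the type of its parent edge. By~\eqref{eq:lift}, $x$ is their common label.

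If $f$ has two anchored vertices, then one is such an $x$, and the other, $x'$, is not the label and so is inner. As $x'$ is upper, it is grounded, and its parent edge is high. On the other hand, the label of $\cM(x)$ is upper, so $\cM(x)$ is not a root edge. The walk grounding $x$ therefore continues through the inner vertex of $\cM(x)$, whose parent edge is consequently low. This vertex has the same type as $x'$, a contradiction.
\end{proof}

Let $G$ be the bipartite incidence graph between the upper vertices and the edges of $\cF$ containing them. We refer to the vertices of $G$ as \emph{nodes}.

\begin{proposition}\label{prop:tree}
Let $x$ be a matched upper vertex. Suppose that the edge of $G$ from $x$ to $\cM(x)$ is a bridge, and that the side containing $\cM(x)$ is a tree without unmatched vertices. Then $x$ is grounded.
\end{proposition}

\begin{proof}
We use induction on the size of the tree. If $\cM(x)$ is a root edge, there is nothing to prove. Otherwise all its vertices are upper, and by~\eqref{eq:irr} one of them, $x_1\neq x$, lies in a connector $f$. The other upper vertices of $f$ are grounded by induction. If $f$ were high, it would have two anchored vertices. So $f$ is low, and we prefix $\cM(x),x_1,f$ to the walk grounding its other upper vertex.
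\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Hall}]
Starting from $G$, repeatedly delete nodes of degree at most one, but never delete an unmatched vertex. Call the remaining graph the \emph{core}. We show that the core has $O(\gamma n)$ nodes and that $G$ is only a constant factor larger. All implied constants depend only on $P$.

\emph{The deleted nodes.} No component of $G$ is deleted entirely. Such a component would be a tree without unmatched vertices. It would contain a connector by~\eqref{eq:irr}, and Proposition~\ref{prop:tree} would give that connector two grounded vertices. So the deleted nodes form trees hanging from the core.

Let $f$ be a deleted connector. Its upper vertices, other than the one nearest to the core, are grounded by Proposition~\ref{prop:tree}. By Proposition~\ref{prop:anchor}, $f$ is low and its vertex nearest to the core is not grounded. Hence, along a path leading away from the core, the deleted hyperedges alternate between low connectors and members of $\cM$. There are thus fewer than $L$ of them on the path. A vertex lies in at most one edge of $\cM$. By~\eqref{eq:lift}, an upper vertex lies in at most $|E(P)|$ low edges, since it is the label of none. So only $O(1)$ deleted nodes hang from each node of the core.

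\emph{Paths in the core.} We claim that the core has no path $x_0,e_1,x_1,\dots,e_{10L},x_{10L}$ in which all nodes have degree two in the core and all the $x_j$ are matched. Suppose that it has one. Proposition~\ref{prop:tree} gives two facts.
\begin{itemize}
\item If $e_j$ and $e_{j+1}$ are both connectors, then $x_j$ is grounded.
\item If $e_j$ is a high connector, then its vertex other than $x_{j-1}$ and $x_j$ is anchored.
\end{itemize}
No $L$ consecutive hyperedges of the path form an alternating walk, so one of these two situations occurs among them. Anchored vertices have depth less than $L$, and hence every $x_j$ has depth at most $2L$.

Call $e_j$ \emph{outward} if $x_{j-1}$ is its inner vertex, \emph{inward} if $x_j$ is, and \emph{flat} otherwise. Call $x_j$ a \emph{peak} if it is outer in both $e_j$ and $e_{j+1}$. At a peak these two edges have the same type, so $x_j$ is their common label by~\eqref{eq:lift}. In particular, peaks are never consecutive.

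An outward edge is never followed by an inward one. Otherwise the two would meet at a peak, so their label would be upper and both would be high. At least one of them would be a connector. Its third vertex would be anchored and outer without being its label, contrary to Proposition~\ref{prop:anchor}. So an outward edge is followed either by an outward edge, or by a flat edge and then an outward one.

Among any three consecutive edges, one is not flat. Choose such an edge in the middle of the path, and reverse the path if necessary to make it outward. At least $5L-3$ edges follow it. Along them the depth never falls, and it rises at least once in every two steps. So it exceeds $2L$, which proves the claim.

\emph{Counting.} The cycle rank of $G$ equals that of the skeleton of $\cF$ restricted to the upper vertices. By~\eqref{eq:upper} and the girth condition, it is at most $2\gamma n$. Only unmatched vertices can have degree at most one in the core, and there are at most $60\gamma n$ of them. It follows that the nodes of the core that are unmatched or have degree at least three number $O(\gamma n)$ and have total degree $O(\gamma n)$. Removing them leaves $O(\gamma n)$ paths and cycles, each with $O(L)$ nodes by the claim. So the core has $O(\gamma n)$ nodes, and hence so does $G$.

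However, every edge of $\cM$ has at least two upper vertices, so $G$ has at least $\frac23(1-60\gamma)n$ nodes. For sufficiently small $\gamma$ this is a contradiction.
\end{proof}

\end{document}
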